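\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[A short proof of regularity for almost periodic solutions]{A short proof of the regularity of almost periodic modulo scaling solutions for mass-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Li and Zhang on the mass-critical NLS $iu_t+\Delta u=\pm|u|^{4/d}u$ in dimensions $d\ge4$: a radial $L^2_x$ solution that is almost periodic modulo scaling belongs to $H^{1+\eps}_x$, and its kinetic energy outside a large ball is small uniformly in time. The proof estimates a single function of one variable, the value at the origin of a frequency-localized free wave. It needs no weighted Strichartz inequality, fractional chain rule or kernel bounds for in/out projections. It gives every $\eps<4/d$, and bounds the kinetic energy in $|x|>R$ by $CR^{-2}$, where $C$ depends only on the dimension and the mass.
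\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This paper concerns the equation
\begin{align}\label{nls}
iu_t+\Delta u=F(u),\qquad F(u)=\mu|u|^{\frac4d}u,\qquad \mu=\pm1,
\end{align}
on $\R^d$. It is invariant under the scaling $u\mapsto\lambda^{d/2}u(\lambda^2t,\lambda x)$, and so is the conserved mass $M(u)=\|u(t)\|_{L^2_x}^2$.

\begin{defn}[Solution]
A \emph{solution} on an interval $I$ is a function $u$ that belongs to $C_tL^2_x\cap L^{2(d+2)/d}_{t,x}$ on each compact subinterval and satisfies
\begin{align}\label{duhamel}
u(t_1)=e^{i(t_1-t_0)\Delta}u(t_0)-i\int_{t_0}^{t_1}e^{i(t_1-t)\Delta}F(u(t))\,dt,\qquad t_0,t_1\in I.
\end{align}
It has \emph{maximal lifespan} if it has no proper extension.
\end{defn}

By the local theory of Cazenave and Weissler \cite{cw89,caz}, each $f\in L^2_x$ is the initial value of a unique maximal-lifespan solution, whose lifespan is open. Moreover, all data in some $L^2_x$ neighborhood of $f$ have a common interval of existence $[-\tau,\tau]$, $\tau>0$.

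\begin{defn}[Almost periodicity modulo scaling]
A solution is \emph{almost periodic modulo scaling} on $I$ if, for some function $N:I\to(0,\infty)$, the set
\begin{align*}
\bigl\{N(t)^{-\frac d2}u\bigl(t,\cdot/N(t)\bigr):t\in I\bigr\}
\end{align*}
is precompact in $L^2_x(\R^d)$.
\end{defn}

We prove the main theorem of Li and Zhang \cite{lz} in the following form.

\begin{thm}\label{main}
Let $d\ge4$, and let $u$ be a radial solution of \eqref{nls} that is almost periodic modulo scaling on its maximal lifespan $I$. Then for every $t\in I$,
\begin{align}\label{reg}
u(t)\in H^{1+\eps}_x\qquad\text{for all }\ 0<\eps<\tfrac4d,
\end{align}
and
\begin{align}\label{loc}
\int_{|x|>R}|\nabla u(t,x)|^2\,dx\le\frac{C(d,M(u))}{R^2}\qquad\text{for all }R>0.
\end{align}
\end{thm}

\begin{rem}
The statement in \cite{lz} is \eqref{reg} for one $\eps=\eps(d)>0$, together with the uniform convergence to zero of the left side of \eqref{loc} as $R\to\infty$. As there, the sign $\mu$, the mass and the function $N(t)$ are unrestricted. In the focusing case, rescaled solitary waves show that the power $R^{-2}$ is optimal for a constant that depends only on $d$ and the mass. The same scaling, and the same example, appear in Tao's smoothing estimate for radial weak solutions \cite{tao09}.
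\end{rem}

\subsection{Applications and earlier work}
Li and Zhang combine their theorem with a truncated virial identity to obtain two results for radial $L^2_x$ data in dimensions $d\ge4$. The first is scattering, below the ground state mass in the focusing case. The second is that a solution with ground state mass which scatters in neither time direction is a solitary wave. Those deductions use only the statement of the theorem, and we do not repeat them.

Before \cite{lz}, additional regularity had been proved in \cite{ktv,kvz} under hypotheses on $N(t)$, and kinetic energy localization had been proved in \cite{klvz,lz2} for $H^1_x$ solutions with ground state mass. Dodson's later scattering theorems \cite{d12,d15} show that $u=0$ in Theorem \ref{main} if $\mu=1$ or if the mass is below that of the ground state. They do not cover the remaining cases, and we make no use of them.

The only earlier proof of the full theorem that we know is the one in \cite{lz}. It rests on the in/out decomposition of \cite{tao04,ktv,kvz}, which remains a standard tool for radial problems; see \cite{kk}. Kernel bounds for that decomposition are combined with a weighted Strichartz inequality, mismatch estimates and a fractional chain rule to prove separate frequency and spatial decay estimates away from the origin. The region near the origin is then treated by a recurrence over dyadic frequencies, using a fractional chain rule of order greater than one.

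\subsection{Main idea of the proof of Theorem \ref{main}: the trace at the origin}
Let $P_1$ be the Littlewood--Paley projection to frequencies $|\xi|\sim1$. We study the scalar function
\begin{align*}
Tf(\sigma)=(e^{i\sigma\Delta}P_1f)(0),\qquad\sigma\in\R.
\end{align*}
For radial $f$ it determines $P_1f$, and decay of $Tf$ in $\sigma$ gives decay of $P_1f$ in $x$. The free flow acts on $Tf$ by translation, so Duhamel's formula expresses $T[u(0)](\sigma)$ as an integral of $T[F(u(t))](\sigma-t)$. Almost periodicity lets us integrate over either the past or the future, and we choose the side on which $|\sigma-t|=|\sigma|+|t|$. The dispersive estimate then gives $|T[u(0)](\sigma)|\lsm\jp\sigma^{-1}$. Two more passes through the same argument improve the decay enough to yield \eqref{loc} by scaling.

That decay also shows that, up to an $H^2_x$ error, $u(0)$ is controlled by the nonlinearity on any fixed interval $[-\delta,\delta]$. We measure regularity by finite differences. The same difference of $u$ then appears on both sides of the Strichartz estimate, with a small coefficient on the right, and absorbing it proves \eqref{reg}.

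Several ideas are borrowed. The order of the two steps, and the use of a short-time Strichartz norm in the second, follow \cite{lz}. Representing outgoing waves by the future and incoming waves by the past is the strategy of \cite{tao04,ktv,kvz}, and goes back to Enss \cite{enss} in linear scattering. The map $T$ is a frequency-localized translation representation in the sense of Lax and Phillips \cite{lp}, and the change of variables in Lemma \ref{trace} is the one used for sharp local smoothing in \cite{kpv}. Finite differences are a classical way to handle rough nonlinearities; see \cite{cw90}. Our contribution is to carry out the nonlinear argument on $Tf$, where the in/out decomposition is just the sign of $\sigma$ and no spatial cutoff of the solution is needed.

\section{Preliminaries}

\subsection{Some notations}
Implicit constants in $\lsm$ and $\sim$ may depend on $d$, on the mass, and on fixed exponents and fixed Schwartz functions. We write $\jp x=(1+|x|^2)^{1/2}$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\R^d)}$, and $r'$ is the exponent dual to $r$. Throughout, $d\ge4$ and
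\begin{align*}
\alpha=\frac4d\in(0,1],\qquad p=\frac2{1+\alpha}\in[1,2),\qquad q=2+\alpha=\frac{2(d+2)}d.
\end{align*}
Note that $q'=q/(1+\alpha)$. Rescalings and differences are denoted by
\begin{align*}
f^\lambda(x)=\lambda^{\frac d2}f(\lambda x),\qquad D_hf(x)=f(x+h)-f(x).
\end{align*}

\subsection{Basic harmonic analysis}
Fix a smooth radial $\phi:\R^d\to[0,1]$ with $\phi=1$ for $|\xi|\le1$ and $\phi=0$ for $|\xi|\ge2$. For $N\in2^{\mathbb Z}$, let $P_{\le N}$ be the Fourier multiplier with symbol $\phi(\xi/N)$, and let $P_N=P_{\le N}-P_{\le N/2}$. Sums over $N$ are dyadic. We have $P_1f=k*f$, where $k$ is a radial Schwartz function with Fourier support in $\{\frac12\le|\xi|\le2\}$.

\begin{lem}[Differences of radial functions]\label{diff}
For radial $f\in L^2(\R^d)$, $h\in\R^d$ and $j=1,2$,
\begin{align*}
\|D_h^jf\|_2^2\sim\sum_N\min(1,N|h|)^{2j}\,\|P_Nf\|_2^2.
\end{align*}
\end{lem}

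\begin{proof}
Since $\hat f$ is radial, the left side equals $\int m_j(|h||\xi|)|\hat f(\xi)|^2d\xi$, where $m_j(r)$ is the average of $|e^{ir\omega_1}-1|^{2j}$ over $\omega\in S^{d-1}$. The function $m_1$ is continuous and positive for $r>0$. It is asymptotic to $r^2/d$ at zero, and tends to $2$ at infinity by the Riemann--Lebesgue lemma. Also $m_1(r)^2\le m_2(r)\le\min(2,r)^4$. Hence $m_j(r)\sim\min(1,r)^{2j}$, and the claim follows from Plancherel's theorem.
\end{proof}

\subsection{Some analysis tools}
The real derivative $F'$ of $F:\C\to\C$ is homogeneous of degree $\alpha\le1$ and smooth away from zero. Thus $|F'(a)|\lsm|a|^\alpha$ and $|F'(a)-F'(b)|\lsm|a-b|^\alpha$. Taylor expansion at $b$ gives, for all $a,b,c\in\C$,
\begin{align}
|F(a)-F(b)|&\lsm(|a|+|b|)^\alpha|a-b|,\label{F1}\\
|F(a)-2F(b)+F(c)|&\lsm|b|^\alpha|a-2b+c|+|a-b|^{1+\alpha}+|c-b|^{1+\alpha}.\label{F2}
\end{align}

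\subsection{Strichartz and dispersive estimates}
For an interval $J\ni0$, let $S(J)=(L^\infty_tL^2_x\cap L^q_{t,x})(J\times\R^d)$. We use the classical Strichartz inequality \cite{str,caz}:
\begin{align}\label{strichartz}
\Bigl\|e^{it\Delta}f-i\int_0^te^{i(t-t')\Delta}G(t')\,dt'\Bigr\|_{S(J)}\lsm\|f\|_2+\|G\|_{L^{q'}(J\times\R^d)},
\end{align}
with a constant that depends only on $d$.

\begin{lem}[Dispersion of a fixed wave]\label{disp}
Let $\hat\kappa$ be smooth and supported in $\{\frac12\le|\xi|\le2\}$, and let $s\ge0$. Then
\begin{align*}
\|\jp x^{-s}e^{it\Delta}\kappa\|_{p'}\lsm\jp t^{-2-s},\qquad t\in\R.
\end{align*}
\end{lem}

\begin{proof}
We have $\|e^{it\Delta}\kappa\|_2\lsm1$ and $\|e^{it\Delta}\kappa\|_\infty\lsm\jp t^{-d/2}$. Since $1-\frac2{p'}=\frac4d$, H\"older's inequality gives $\|e^{it\Delta}\kappa\|_{p'}\lsm\jp t^{-2}$. This suffices when $|t|\le1$, and also on the region $|x|\ge|t|/2$. If $|t|>1$ and $|x|<|t|/2$, the phase $x\cdot\xi-t|\xi|^2$ has $\xi$-gradient of size at least $|t|/2$ on the support of $\hat\kappa$. Integration by parts then gives $|e^{it\Delta}\kappa(x)|\lsm|t|^{-n}$ for every fixed $n$, on a ball of volume $O(|t|^d)$.
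\end{proof}

\subsection{The trace at the origin}
For a tempered distribution $f$, define
\begin{align}\label{defT}
Tf(\sigma)=(e^{i\sigma\Delta}P_1f)(0)=\int_{\R^d}(e^{i\sigma\Delta}k)(x)\,f(x)\,dx.
\end{align}
For each $\sigma$ this is the pairing of $f$ with a Schwartz function, and
\begin{align}\label{shift}
T[e^{it\Delta}f](\sigma)=Tf(\sigma+t).
\end{align}

\begin{lem}[The trace controls a radial function]\label{trace}
For radial $f\in L^2(\R^d)$ and $0\le s\le2$,
\begin{align}
\|P_1f\|_2&\sim\|Tf\|_{L^2(\R)},\label{T0}\\
\|\jp x^sP_1f\|_2+\|\jp x^s\nabla P_1f\|_2&\lsm\|\jp\sigma^sTf\|_{L^2(\R)}.\label{Ts}
\end{align}
\end{lem}

\begin{proof}
Write $\widehat{P_1f}(\xi)=|\xi|^{2-d}g(|\xi|^2)$ with $g$ supported in $[\frac14,4]$. Polar coordinates and the substitution $E=|\xi|^2$ give $\|P_1f\|_2\sim\|g\|_{L^2(\R)}$ and
\begin{align*}
Tf(\sigma)=c_d\int_\R e^{-i\sigma E}g(E)\,dE,\qquad c_d>0.
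\end{align*}
So $\|\jp\sigma^sTf\|_{L^2(\R)}\sim\|g\|_{H^s(\R)}$, and the case $s=0$ is \eqref{T0}.

For $\chi\in C_c^\infty(\R^d\setminus\{0\})$, the linear map $g\mapsto\chi(\xi)g(|\xi|^2)$ is bounded from $H^s(\R)$ to $H^s(\R^d)$. This follows for $s=0,2$ from the same substitution and the ordinary chain rule, and for $0<s<2$ by interpolation. Choosing $\chi$ equal to $|\xi|^{2-d}$, and then to $\xi_l|\xi|^{2-d}$ for $1\le l\le d$, on $\{\frac12\le|\xi|\le2\}$, we get \eqref{Ts} from Plancherel's theorem.
\end{proof}

\section{The proof of Theorem \ref{main}}

We first prove a decay estimate for $T[u(t)]$ and read off \eqref{loc}. We then deduce \eqref{reg} from the same estimate. As in \cite{lz}, almost periodicity enters only through the following result of Tao, Visan and Zhang \cite[Section 6]{tvz}, which says that the linear term in \eqref{duhamel} disappears at the ends of the lifespan. We include a proof.

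\begin{prop}[Absence of radiation, \cite{tvz}]\label{norad}
If $u$ is almost periodic modulo scaling on its maximal lifespan $I$, then $e^{-it\Delta}u(t)\rightharpoonup0$ in $L^2_x$ as $t$ tends to either endpoint of $I$.
\end{prop}

\begin{proof}
A precompact subset of $L^2_x$ is covered by finitely many arbitrarily small balls centered at Schwartz functions. So it is enough to show that $\langle g^{N(t)},e^{it\Delta}\varphi\rangle\to0$ for Schwartz $g,\varphi$. The $L^1$--$L^\infty$ bound, applied in space and in frequency, gives
\begin{align*}
|\langle g^{N(t)},e^{it\Delta}\varphi\rangle|\lsm\min\bigl\{(N(t)\jp t)^{-\frac d2},\,N(t)^{\frac d2}\bigr\}\le\jp t^{-\frac d4}.
\end{align*}
This settles the case of an infinite endpoint. By precompactness, the local theory and scaling, there is $\tau>0$ such that $t\pm\tau N(t)^{-2}\in I$ for all $t\in I$. Hence $N(t)\to\infty$ at a finite endpoint, and the minimum tends to zero there too.
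\end{proof}

Fix $m\ge0$. From now on we assume only that
\begin{align}\label{cond}
\begin{cases}
u\text{ is a radial solution of mass $m$ with maximal lifespan }I,\\
e^{-it\Delta}u(t)\rightharpoonup0\text{ as }t\to\inf I\text{ and as }t\to\sup I.
\end{cases}
\end{align}
Let $\K$ be the set of all values $u(t)$ of all such solutions. Condition \eqref{cond} is invariant under time translation and scaling. Hence each $f\in\K$ equals $u(0)$ for some $u$ satisfying \eqref{cond}, and $f^\lambda\in\K$ for every $\lambda>0$.

\subsection{Decay of the trace and localization for kinetic energy}
Set
\begin{align*}
X_s=\sup_{f\in\K}\|\jp\sigma^sTf\|_{L^2(\R)},\qquad0\le s\le2.
\end{align*}
Applying \eqref{Ts} to $f^{1/N}$, we see that for all $f\in\K$ and all $N$,
\begin{align}\label{scaled}
\|\jp{Nx}^sP_Nf\|_2+N^{-1}\|\jp{Nx}^s\nabla P_Nf\|_2\lsm X_s.
\end{align}

\begin{prop}[Decay of the trace]\label{decay}
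We have $X_{5/4}\lsm1$.
\end{prop}

\begin{proof}
By \eqref{T0}, $X_0\lsm1$. We show that for $0\le s<1$,
\begin{align}\label{step}
X_s\lsm1\quad\Longrightarrow\quad|Tf(\sigma)|\lsm\jp\sigma^{-1-s}\ \text{ for all }f\in\K,\ \sigma\in\R.
\end{align}
The conclusion gives $X_{s'}\lsm1$ for every $s'<s+\frac12$. So the proposition follows by using \eqref{step} with $s=0$, $\frac25$ and $\frac45$ in turn.

Assume $X_s\lsm1$. Let $f\in\K$ and $v=P_{\le1}f$. We claim that
\begin{align}\label{lowhigh}
\|\jp x^s\nabla v\|_2+\|\jp x^s(f-v)\|_2\lsm1.
\end{align}
For $s=0$ this follows from $\|f\|_2^2=m$. For $0<s<1$ it follows from \eqref{scaled}, since $\jp x\le N^{-1}\jp{Nx}$ when $N\le1$, and $|x|\le N^{-1}\jp{Nx}$ always:
\begin{align*}
\|\jp x^s\nabla v\|_2\lsm\sum_{N\le1}N^{1-s}\lsm1,\qquad\||x|^s(f-v)\|_2\lsm\sum_{N>1}N^{-s}\lsm1.
\end{align*}
Now use \eqref{F1}, the bound $|\nabla F(v)|\lsm|v|^\alpha|\nabla v|$, and H\"older's inequality with $\frac1p=\frac\alpha2+\frac12$. From \eqref{lowhigh} we obtain
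\begin{align*}
\|\jp x^s(F(f)-F(v))\|_p+\|\jp x^s\nabla F(v)\|_p\lsm1.
\end{align*}
Write $k=\operatorname{div}\kappa$ with $\kappa=\nabla\Delta^{-1}k$. An integration by parts in \eqref{defT} gives
\begin{align*}
T[F(f)](\sigma)=\int(e^{i\sigma\Delta}k)\,\bigl(F(f)-F(v)\bigr)\,dx-\int(e^{i\sigma\Delta}\kappa)\cdot\nabla F(v)\,dx.
\end{align*}
Lemma \ref{disp} applies to $k$ and to the components of $\kappa$. Therefore, by H\"older's inequality,
\begin{align}\label{TF}
|T[F(f)](\sigma)|\lsm\jp\sigma^{-2-s}\qquad\text{for all }f\in\K,\ \sigma\in\R.
\end{align}

Finally, write $f=u(0)$ with $u$ satisfying \eqref{cond}. By \eqref{duhamel} and \eqref{shift}, for $t_0\in I$,
\begin{align*}
Tf(\sigma)=T[e^{-it_0\Delta}u(t_0)](\sigma)+i\int_0^{t_0}T[F(u(t))](\sigma-t)\,dt.
\end{align*}
Fix $\sigma$. Let $t_0\to\inf I$ if $\sigma\ge0$, and $t_0\to\sup I$ if $\sigma<0$. The first term tends to zero by \eqref{cond}, and $|\sigma-t|=|\sigma|+|t|$ in the integral. Since $u(t)\in\K$, \eqref{TF} yields
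\begin{align*}
|Tf(\sigma)|\lsm\int_0^\infty\jp{|\sigma|+t}^{-2-s}\,dt\lsm\jp\sigma^{-1-s}.
\end{align*}
This proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of \eqref{loc}]
The series $\sum_N\nabla P_Nu(t)$ converges to $\nabla u(t)$ as a distribution. By \eqref{scaled} and Proposition \ref{decay}, it converges absolutely in $L^2(|x|>R)$, and
\[
\|\nabla u(t)\|_{L^2(|x|>R)}\lsm\sum_NN\jp{NR}^{-\frac54}\lsm R^{-1}.\qedhere
\]
\end{proof}

\subsection{Finite differences to prove $H^{1+}_x$ regularity}
By time translation, it is enough to prove \eqref{reg} at $t=0\in I$. The next lemma is a Strichartz estimate in which no regularity of the initial data appears.

\begin{lem}[Local Strichartz control]\label{local}
Let $u$ satisfy \eqref{cond}, and let $J=[-\delta,\delta]\subset I$ with $\delta>0$. For $h\in\R^d$ put $\rho=|h|/\sqrt\delta$. Then for $j=1,2$,
\begin{align*}
\|D_h^ju\|_{S(J)}\lsm\|D_h^jF(u)\|_{L^{q'}(J\times\R^d)}+\rho^j,
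\end{align*}
with a constant that depends only on $d$ and $m$.
\end{lem}

\begin{proof}
Consider the radial $L^2_x$ functions
\begin{align*}
w_\pm=u(0)-e^{\mp i\delta\Delta}u(\pm\delta)=i\int_0^{\pm\delta}e^{-it\Delta}F(u(t))\,dt.
\end{align*}
By \eqref{shift},
\begin{align*}
T[u(0)](\sigma)=Tw_\pm(\sigma)+T[u(\pm\delta)](\sigma\mp\delta).
\end{align*}
Use the upper sign for $\sigma<0$ and the lower sign for $\sigma\ge0$, so that $|\sigma\mp\delta|\ge\delta$. On the corresponding half-line, the last term has $L^2$ norm at most $\jp\delta^{-5/4}X_{5/4}$. By \eqref{T0} and Proposition \ref{decay}, we obtain the case $N=1$ of
\begin{align}\label{PN}
\|P_Nu(0)\|_2\lsm\|P_Nw_+\|_2+\|P_Nw_-\|_2+\jp{N^2\delta}^{-\frac54}.
\end{align}
The general case follows by applying this one to $N^{-d/2}u(t/N^2,x/N)$, with $N^2\delta$ in place of $\delta$.

Multiply \eqref{PN} by $\min(1,N|h|)^j$ and take the $\ell^2$ norm in $N$. Since $0<j<\frac52$,
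\begin{align*}
\sum_N(N|h|)^{2j}\jp{N^2\delta}^{-\frac52}=\rho^{2j}\sum_N(N^2\delta)^j\jp{N^2\delta}^{-\frac52}\lsm\rho^{2j}.
\end{align*}
As $D_h$ commutes with $e^{it\Delta}$, Lemma \ref{diff} and \eqref{strichartz} give
\begin{align*}
\|D_h^ju(0)\|_2\lsm\|D_h^jw_+\|_2+\|D_h^jw_-\|_2+\rho^j\lsm\|D_h^jF(u)\|_{L^{q'}(J\times\R^d)}+\rho^j.
\end{align*}
To finish, apply $D_h^j$ to \eqref{duhamel} with $t_0=0$ and use \eqref{strichartz} once more.
\end{proof}

\begin{proof}[Proof of \eqref{reg}]
Let $\eta=\|u\|_{L^q(J\times\R^d)}$ and $A_j=\|D_h^ju\|_{S(J)}$. Note that $A_j\le2^j\|u\|_{S(J)}<\infty$. Lemma \ref{local}, the pointwise bounds \eqref{F1} and \eqref{F2}, and H\"older's inequality give
\begin{align*}
A_1\le C\bigl(\eta^\alpha A_1+\rho\bigr),\qquad A_2\le C\bigl(\eta^\alpha A_2+A_1^{1+\alpha}+\rho^2\bigr),
\end{align*}
where $C$ is independent of $\delta$ and $h$. Fix $\delta$ so small that $C\eta^\alpha\le\frac12$. The first inequality gives $A_1\lsm\rho$. The second then gives $A_2\lsm\rho^{1+\alpha}$ for $\rho\le1$. Taking $|h|=1/N$ in Lemma \ref{diff}, we conclude that
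\begin{align*}
\|P_Nu(0)\|_2\lsm\|D_h^2u(0)\|_2\lsm(N\sqrt\delta)^{-1-\frac4d}\qquad\text{for all }N\ge\delta^{-\frac12}.
\end{align*}
Hence $u(0)\in H^{1+\eps}_x$ for every $\eps<\frac4d$. This completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
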